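\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\tw}{\mathbf{tw}}
\newcommand{\cl}[1]{\overline{#1}}

\title{\bf\Large Combing a Linkage One Gap at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A \emph{linkage} is a union of disjoint paths. It is \emph{$r$-scattered} if these paths are pairwise at distance more than $r$. The Linkage Combing Lemma of Golovach, Stamoulis, and Thilikos reroutes such a linkage so that it crosses the middle of a large railed annulus only along prescribed rails. We give a short proof, which empties the gaps between the prescribed rails one after another and never constructs a route to a rail. If $m$ is the treewidth above which linkages can be reduced, we need $m(r+1)+1$ prescribed rails, as in the original statement, and no others. The number of additional cycles drops from quadratic in $m$ to at most $m(r+1)+3$. We also show that the lemma is false with its reducibility hypothesis as originally printed, and we work with a corrected form of that hypothesis.
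\end{abstract}

\section{Introduction}

\subsection{Disjoint paths and irrelevant vertices}
The algorithm of Robertson and Seymour for {\sc Disjoint Paths}~\cite{RS13} repeatedly deletes vertices that no solution needs. Its correctness rests on the Unique Linkage Theorem~\cite{RS21,KW}. That theorem implies that a linkage can be steered out of a planar, terminal-free disk surrounded by enough nested cycles~\cite{RS22}.

\subsection{Combing}
Many applications need to control where a linkage does go. A \emph{railed annulus} is a sequence of concentric cycles crossed by disjoint paths, called \emph{rails}. Golovach, Stamoulis, and Thilikos~\cite{GST}, extending their work in~\cite{GST20}, showed how to make a linkage cross the middle cycles only along chosen rails. Their lemma is used, for example, in model checking~\cite{SST} and in coarse graph theory~\cite{BPP}. Cavallaro, Gorsky, Kreutzer, Thilikos, and Wiederrecht~\cite[Section~10.1]{CGKTW} prove a version for ordinary linkages in almost embedded graphs. Variants for spanning problems appear in~\cite{TW,BCW}.

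The established method, as summarized in~\cite{BCW}, has two stages. One first makes the linkage minimal with respect to the cycles, so that few of its paths cross the annulus. One then routes these paths onto the rails. In~\cite{GST} this involves bounding the number of ``rivers'' and the sizes of ``mountains'' and ``valleys'', freeing a disk, leading the rivers into it, and solving a routing problem in a grid.

\subsection{Our results}
We show that the freeing of a disk, repeated, is the whole proof.

\begin{theorem}[Informal]
Suppose that $r$-scattered linkages of size at most $k$ can be reduced in all subgraphs of $G$ of treewidth at least $m$. Then they can be combed through any $m(r+1)+1$ rails of a railed annulus of $G$, in all but at most $m(r+1)+3$ of its cycles.
\end{theorem}

The formal statement is Theorem~\ref{thm:main}. It has the conclusion of the main theorem of~\cite{GST} (Theorem~5 there) and the same number of prescribed rails. It needs fewer cycles, and it drops the requirement of $\frac{2r+5}{2}m$ rails in total.

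\paragraph{The hypothesis.}
We cannot keep the definition of ``reducible'' printed in~\cite{GST}, because the theorem is false with it (Section~\ref{sec:implications}). We correct it by applying it to all subgraphs and asking that the deleted vertex have degree at least three. For $r=0$ and minor-closed classes, including the class of all graphs, the printed condition implies the corrected one with the same $m$. For $r\geq1$ our theorem is conditional on reducibility, as the original is.

\paragraph{What is borrowed.}
Linkages with few edges outside a family of cycles, and shortcuts along these cycles, are standard tools~\cite{RS22,Adler,GST}. Lemma~\ref{lem:next} is a form of the ``tight mountain'' argument of~\cite{GST}. That paper also uses brambles, and it builds nested cycles out of rails and cycles in order to free one disk. To our knowledge, the new points are the use of such cycles around \emph{every} gap and the sharp count in Lemmas~\ref{lem:curve} and~\ref{lem:clear}. No result of~\cite{GST} is used.

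\paragraph{Organization of the paper.}
Section~\ref{sec:overview} sketches the argument. Section~\ref{sec:prelim} states the theorem and compares the two hypotheses. Section~\ref{sec:comb} contains the entire proof.

\section{Overview of the proof}\label{sec:overview}

\paragraph{Gaps.}
The prescribed rails cut the middle of the annulus into \emph{gaps}. A linkage that misses all gaps is combed. Surround a gap by nested rectangles, the $i$-th one using the $i$-th prescribed rail to its left, the $i$-th to its right, and the $i$-th cycles above and below it. Since the rails are arranged cyclically, every gap has equally many rectangles around it. Moreover, \emph{no rectangle enters any gap}. So if we empty one gap by rerouting along its rectangles, all gaps emptied earlier stay empty.

\paragraph{Emptying a gap.}
Take a linkage with as few edges as possible outside the rectangles. If it enters the gap, then on either side of it lies another piece of the linkage that blocks a shortcut, then a further piece that blocks that one, and so on. These pieces make every closed curve around the gap long. This forces large treewidth and contradicts reducibility.

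\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}
Graphs are finite and simple, and drawings are polygonal. We identify a drawn graph with its set of points and write $\cl U$ for the closure of $U$.

\paragraph{Railed annuli.}
Let $\Delta$ be a closed annulus. From the definition of a \emph{partially $\Delta$-embedded} graph $G$ we need only the following: some subgraph of $G$ is drawn in $\Delta$ without crossings, and it includes every edge with an end in the interior of $\Delta$. For $p=2t+1$, a \emph{$(p,q)$-railed annulus} consists of
\begin{itemize}
\item disjoint concentric cycles $C_{-t},\ldots,C_t$ of $G$, drawn in this order, where $C_{-t}$ and $C_t$ bound $\Delta$, and
\item disjoint paths $P_1,\ldots,P_q$ of $G$ in $\Delta$, the \emph{rails}, each meeting each cycle in a non-empty path.
\end{itemize}

\paragraph{Linkages.}
A \emph{linkage} is a subgraph whose components are non-trivial paths. Its \emph{size} is their number and its \emph{terminals} are their ends. Two linkages are \emph{equivalent} if they join the same pairs of terminals. A linkage is \emph{$r$-scattered} if distinct paths of it are at distance more than $r$ in $G$. It is \emph{$\Delta$-avoiding} if no terminal lies in $\Delta$. For $s=2h+1$, it is \emph{$(s,I)$-confined} if all its points on or between $C_{-h}$ and $C_h$ lie on rails $P_i$ with $i\in I$.

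\paragraph{Brambles.}
A \emph{bramble} is a family of connected vertex sets, any two of which \emph{touch}, that is, intersect or are joined by an edge. Its \emph{order} is the least size of a vertex set meeting all its members.

\begin{proposition}[\cite{ST}]\label{prop:bramble}
A graph with a bramble of order greater than $m$ has treewidth at least~$m$.
\end{proposition}

\subsection{Main result}
Let $m\geq3$. We call $G$ \emph{$(r,k,m)$-reducible} if the following holds. Whenever a subgraph $H$ of $G$ with $\tw(H)\geq m$ contains an $r$-scattered linkage $L$ of size at most $k$, there is a vertex $v$ of degree at least three in $H$ such that $H\setminus v$ contains an $r$-scattered linkage equivalent to $L$. Distances are always measured in $G$.

\begin{theorem}\label{thm:main}
Let $f(m,r)=2\lceil m(r+1)/2\rceil+2$, and let $s\geq1$ be odd. Suppose that
\begin{itemize}
\item $G$ is an $(r,k,m)$-reducible, partially $\Delta$-embedded graph,
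\item $G$ has a $(p,q)$-railed annulus in $\Delta$ with $p\geq f(m,r)+s$,
\item $L$ is a $\Delta$-avoiding $r$-scattered linkage of size at most $k$, and
\item $I\subseteq\{1,\ldots,q\}$ satisfies $|I|>m(r+1)$.
\end{itemize}
Then $G$ has an $(s,I)$-confined $r$-scattered linkage $\tilde L$ that is equivalent to $L$ and satisfies $\tilde L\setminus\Delta\subseteq L\setminus\Delta$.
\end{theorem}

\subsection{The original hypothesis and implications of Theorem~\ref{thm:main}}\label{sec:implications}
In~\cite{GST}, $G$ is taken from a hereditary class $\mathcal G$, and $m=m(k)$ satisfies:
\begin{quote}
$(*)$\quad If $G\in\mathcal G$ has treewidth at least $m$ and an $r$-scattered linkage $L$ of size at most $k$, then some $G\setminus v$ has an $r$-scattered linkage equivalent to $L$.
\end{quote}

\paragraph{Why a correction is needed.}
Condition $(*)$ says nothing unless $L$ spans $G$, and this makes it too weak.
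\begin{itemize}
\item Let $r\geq1$. If $L$ spans $G$, then no edge joins two of its paths. So if $G$ has a cycle, some path has a chord and can be shortened. Thus the class of all graphs satisfies $(*)$ with $m=2$, for every $k$.
\item Let $r=0$, and let $\mathcal G$ consist of the planar graphs in which every edge has an end of degree at most two. If $L$ spans $G$, then every edge outside $L$ is incident with a terminal of degree two. So $G$ is a planar graph obtained from a forest by adding at most $2k$ edges. Thus $(*)$ holds with $m=O(\sqrt k)$.
\end{itemize}
Now take a cylindrical grid with $k(r+1)$ rails and any number of cycles, and subdivide its edges if $r=0$. Form $L$ from every $(r+1)$-th rail, prolonged out of $\Delta$ by one edge at each end. Every equivalent linkage has at least $k$ vertices on the middle cycle. For large $k$, it therefore cannot be confined to $m(r+1)+1$ rails. The error is in the proof of~\cite[Lemma~1]{GST}, which takes the linkage supplied by $(*)$ to be different from $L$.

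\paragraph{Ordinary linkages.}
For $r=0$ it is enough to strengthen heredity.

\begin{lemma}\label{lem:zero}
If $\mathcal G$ is closed under topological minors and satisfies $(*)$ with $r=0$ and $m\geq3$, then its members are $(0,k,m)$-reducible.
\end{lemma}
\begin{proof}
Given $H$ and $L$, repeatedly delete non-terminal vertices of degree at most one and dissolve those of degree two, discarding parallel edges. The resulting graph lies in $\mathcal G$ and has a linkage equivalent to $L$. Its treewidth is still at least $m$, since $m\geq3$. The vertex $v$ given by $(*)$ is not a terminal, so it has degree at least three, also in $H$. The linkage avoiding $v$ lifts to $H\setminus v$.
\end{proof}

The proviso $m\geq3$ loses nothing. For $k\geq2$ it is forced by the $4$-cycle. A single path is combed by shortcutting it along $C_{-h-1}$, $C_{h+1}$, and one rail.

The Unique Linkage Theorem~\cite{RS21,KW} states that the class of all graphs satisfies $(*)$ for $r=0$ and some $m=f_{\sf ul}(k)\geq3$. Hence we recover~\cite[Corollary~1]{GST}, with a linear bound.

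\begin{corollary}
For $r=0$, the conclusion of Theorem~\ref{thm:main} holds in every partially $\Delta$-embedded graph, provided that $p\geq f_{\sf ul}(k)+3+s$ and $|I|>f_{\sf ul}(k)$.
\end{corollary}

\paragraph{Scattered linkages.}
The reducibility of graphs on a fixed surface for $r\geq1$ is a separate theorem, treated in~\cite[Section~5]{GST}. We neither use nor reprove it. The vertex deleted there is a central vertex of a wall, which has degree three, and the new linkage is asserted to lie in the union of the old one and the wall. So that argument also addresses the corrected definition.

\section{How to comb a linkage}\label{sec:comb}
Throughout this section, $G$ is $(r,k,m)$-reducible and partially $\Delta$-embedded, and
\[N=\lceil m(r+1)/2\rceil.\]

\subsection{Minimal linkages}
Call a linkage \emph{admissible} if it is $\Delta$-avoiding, $r$-scattered, and of size at most $k$. Let $B$ be a subgraph of $G$ of maximum degree at most two. An admissible linkage $L$ is \emph{$B$-minimal} if every equivalent admissible linkage in $L\cup B$ uses all edges of $L$ outside $B$. For every admissible $L$, the graph $L\cup B$ contains an equivalent $B$-minimal linkage: take one with the fewest edges outside $B$.

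A vertex of degree at least three in $L\cup B$ is incident with an edge of $L$ outside $B$. Therefore
\begin{equation}\label{eq:tw}
\tw(L\cup B)<m\quad\text{whenever $L$ is $B$-minimal.}
\end{equation}
This is our only use of reducibility.

\paragraph{Nests.}
A \emph{nest} is a sequence $U_1,\ldots,U_N,D$ of open disks in the interior of $\Delta$, each containing the closure of the previous one, where each $U_i$ is bounded by a cycle $R_i$ of $G$. An edge cannot cross these cycles. Hence, for $i+r\leq N$,
\begin{equation}\label{eq:short}
\text{a path of length at most $r$ that starts in $\cl{U_i}$ stays in $\cl{U_{i+r}}$.}
\end{equation}
Until the end of Section~\ref{sec:clear}, fix a nest, a subgraph $B\supseteq R_1\cup\cdots\cup R_N$ of maximum degree two, and a $B$-minimal linkage $L$. Put $H=L\cup B$.

\paragraph{Strands.}
A \emph{strand} is a component of $L\cap D$. As $D$ contains no terminal, a strand is an open arc running to the boundary of $D$ at both ends. It splits $D$ into two open \emph{sides}.

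\subsection{Curves around a minimal linkage are long}
We first show that a deep strand has, on each side, a neighbor that is almost as deep.

\begin{lemma}\label{lem:next}
Let $x\in U_i$ be a point of a strand $Q$, where $i+r\leq N$, and let $S$ be a side of $Q$. Then there is a curve from $x$ to another strand that, apart from $x$, lies in $S\cap\cl{U_{i+r}}$.
\end{lemma}
\begin{proof}
Since $Q$ leaves $\cl{U_i}$, so does $S$. Go from $x$ through $S$ until first reaching $R_i$, and let $A$ be the component of $R_i\cap S$ at which we arrive. As $Q$ enters and leaves $U_i$, the set $A$ is an open arc whose ends are distinct vertices of $Q$. Let $Q'$ be the subpath of $Q$ between them.

If $Q'\subseteq R_i$, then $R_i=A\cup Q'$. The two remaining pieces of $Q$ then run to the boundary of $D$ without meeting $R_i$, so $Q$ misses $U_i$, which is false. Hence $Q'$ leaves $R_i$, and it does so by an edge outside $B$.

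If $A$ meets $L$, continue along $A$ and we are done. Otherwise, replacing $Q'$ by $A$ gives an equivalent linkage, which by minimality is not $r$-scattered. So some path $T$ of length at most $r$ joins $A$ to a path of $L$ that does not contain $Q$. Since $L$ is $r$-scattered, $T$ misses $Q$. By~\eqref{eq:short}, $T$ lies in $\cl{U_{i+r}}$, and hence in $S$. Continue along $A$ and then along $T$.
\end{proof}

\begin{lemma}\label{lem:curve}
Suppose that $L$ meets $U_1$. Let $\gamma\subseteq D$ be a simple closed curve that encloses $U_1$ and satisfies $|\gamma\cap H|\leq m$. If $\gamma\not\subseteq U_\ell$, then $|\gamma\cap H|\geq2\ell-mr$.
\end{lemma}
\begin{proof}
Pick $x_0\in L\cap U_1$, on the strand $Q_0$, and pick a side $S_0$ of $Q_0$. We walk outwards from $x_0$ until we hit $\gamma$.

Suppose we have reached distinct strands $Q_0,\ldots,Q_{a-1}$ at points $x_0,\ldots,x_{a-1}$ inside $\gamma$. Each of these strands meets $\gamma$ at least twice, so $2a\leq m$ and $a(r+1)\leq N$. By induction, $x_{a-1}\in U_{(a-1)(r+1)+1}$. Lemma~\ref{lem:next} leads us from $x_{a-1}$ through $S_{a-1}\cap\cl{U_{a(r+1)}}$ to a point $x_a$ of a new strand $Q_a$. If this step misses $\gamma$, let $S_a\subseteq S_{a-1}$ be the side of $Q_a$ not containing $Q_{a-1}$, and go on.

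The walk must stop, so for some $a\leq m/2$ we obtain a point $u\in\gamma\cap\cl{U_{a(r+1)}}\cap S_{a-1}$. Starting on the other side of $Q_0$, we similarly obtain $b\leq m/2$ and $v\in\gamma\cap\cl{U_{b(r+1)}}$. The two walks yield $a+b-1$ strands, each of which separates $u$ from $v$ in $D$.

Choose $w\in\gamma\setminus U_\ell$ and cut $\gamma$ at $u$, $w$, and $v$ into three arcs, two of which may be trivial.
\begin{itemize}
\item The interior of the arc from $v$ to $u$ meets each of the $a+b-1$ strands.
\item The arc from $u$ to $w$ meets every $R_i$ with $a(r+1)\leq i\leq\ell$.
\item The arc from $w$ to $v$ meets every $R_i$ with $b(r+1)\leq i\leq\ell$.
\end{itemize}
Only $w$ can be counted twice. Therefore
\[
|\gamma\cap H|\geq(a+b-1)+\bigl(\ell-a(r+1)+1\bigr)+\bigl(\ell-b(r+1)+1\bigr)-1=2\ell-(a+b)r,
\]
and $a+b\leq m$ finishes the proof.
\end{proof}

\subsection{Minimal linkages avoid the center of a nest}\label{sec:clear}
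A \emph{fence} is a path $F$ of $G$, disjoint from $D$, such that every edge with an end in $D$ either lies in $D$ or has its other end on $F$. Its only purpose is to save one rail when $m(r+1)$ is even.

\begin{lemma}\label{lem:clear}
If $m(r+1)$ is odd, or if $B$ contains a fence, then $L$ is disjoint from $U_1$.
\end{lemma}
\begin{proof}
Suppose that $L$ meets $U_1$. Let $c=2N-mr$, which is $m+1$ if $m(r+1)$ is odd and $m$ otherwise. Consider a set $X$ of fewer than $c$ vertices of $H$ in $D$. Since $|X|<2N$, there is a largest $j$ such that $R_j$ contains at most one vertex of $X$. Then $R_j\setminus X$ is connected. Let $K_X$ be the component of the point set $(H\cap D)\setminus X$ that contains it.

\medskip\noindent\emph{Claim: $K_X$ reaches the boundary of $D$.}

\smallskip\noindent\emph{Proof of Claim.}
Suppose not. Thicken $U_j\cup K_X$ slightly, tapering to a point at each vertex of $X$. The outer boundary of the resulting region contains a simple closed curve $\gamma\subseteq D$ that encloses $U_j$ and meets $H$ only in $X$. In particular, $|\gamma\cap H|\leq m$. Let $\ell\geq j$ be the largest index with $\gamma\not\subseteq U_\ell$. By Lemma~\ref{lem:curve}, $X$ has at least $2\ell-mr$ vertices on $\gamma$. The cycles $R_{\ell+1},\ldots,R_N$ miss $\gamma$, and each contains at least two vertices of $X$ by the choice of $j$. So $|X|\geq2N-mr=c$, a contradiction.\hfill$\diamond$

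\medskip
The vertex sets of the $K_X$ form a bramble of $H$. Indeed, let $X$ and $X'$ have indices $j\leq j'$. By the Claim, $K_X$ contains a vertex of $R_{j'}$, and every vertex of $R_{j'}$ is in $K_{X'}$ or has a neighbor in it. As $K_X$ avoids $X$, every set meeting all members of this bramble has at least $c$ vertices in $D$.

If $B$ contains a fence $F$, then by the Claim $V(F)$ touches every member. We add it to the bramble, and a hitting set now needs one more vertex, outside $D$. In both cases the order exceeds $m$. By Proposition~\ref{prop:bramble}, this contradicts~\eqref{eq:tw}.
\end{proof}

\subsection{Emptying the gaps -- Proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $s=2h+1$ and $p=2t+1$, so that $t\geq h+N+1$. Keep $n=m(r+1)+1$ of the rails indexed by $I$, and number them cyclically modulo $n$. Note that $n\in\{2N,2N+1\}$. Shorten each rail so that it meets $C_{-t}$ and $C_t$ only in its ends.

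For $1\leq i\leq N+1$, let $\Omega_i$ be the open annulus between $C_{-h-i}$ and $C_{h+i}$. A rail never returns to a cycle it has left, so it crosses $\Omega_i$ in a single arc. The $n$ rails thus cut $\Omega_1$ into $n$ open disks, the \emph{gaps}. A linkage that misses all gaps is $(s,I)$-confined.

Consider a gap, say the one between $P_0$ and $P_1$. For $1\leq i\leq N$, let $U_i$ be the component of $\Omega_i\setminus(P_{1-i}\cup P_i)$ that contains it. Then $U_1$ is the gap itself. Since $2N\leq n$, the $2N$ rails involved are distinct, so $U_1,\ldots,U_N$ are bounded by disjoint nested cycles $R_1,\ldots,R_N$. We complete the nest as follows.
\begin{itemize}
\item If $n=2N$, then $m(r+1)$ is odd. Let $D$ be an open disk slightly larger than $\cl{U_N}$, and let $B=R_1\cup\cdots\cup R_N$.
\item If $n=2N+1$, then the rail $P_{N+1}$ is unused. Let $D=\Omega_{N+1}\setminus P_{N+1}$. Its boundary consists of two cycles and a path joining them. Deleting from each cycle one edge incident with that path leaves a fence $F$. Let $B=R_1\cup\cdots\cup R_N\cup F$.
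\end{itemize}
Replace $L$ by an equivalent $B$-minimal linkage in $L\cup B$. By Lemma~\ref{lem:clear}, the new linkage misses the gap.

The graph $B$ lies in $\Delta$ and meets $\Omega_1$ only in the $n$ rails. So this step adds nothing to the linkage outside $\Delta$, and nothing inside any gap. Performing it once for each gap yields $\tilde L$.
\end{proof}

\end{document}
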